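\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Zs}{\mathbb{Z}[\tfrac16]}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Local Moufang sets and ternary modules\\ over local Jordan algebras}
\author{Claude}
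\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Medts and Rijcken characterized the local Moufang sets of local Jordan pairs over $\Zs$ by five conditions. We remove two of them, one being that the local Moufang set is special, and classify the local Moufang sets satisfying the other three. They correspond to local Jordan algebras together with a module carrying a totally symmetric triple product. In particular, Segev's theorem that proper Moufang sets with abelian root groups are special fails for local Moufang sets.
\end{abstract}

\section{Introduction}

Local Moufang sets describe groups of rank one over local rings, as Tits' Moufang sets do over fields. Each Jordan division algebra determines a Moufang set \cite{DW}, and De Medts and Segev recognized these among the special Moufang sets with abelian root groups by a linearity condition \cite{DS}. Gr\"uninger later obtained characterizations under other hypotheses; see \cite{Gr} and the references there.

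The local version is due to De Medts and Rijcken \cite[Theorem~6.4]{DR}; see also \cite[Chapter~7]{Ri}. They show that a local Moufang set comes from a local Jordan pair if it is special (J1), has abelian root groups (J2), has residue characteristic different from $2$ and $3$ (J3), satisfies a bilinearity condition (J4), and satisfies an identity $(*)$ prescribing how a root group acts on the points equivalent to its base point.

For ordinary Moufang sets, (J1) costs nothing: Segev proved that a proper Moufang set with abelian root groups is special \cite{Se}. For local Moufang sets it turns out to be a real restriction, and we determine what it excludes. Our main result, Theorem~\ref{th:main}, assumes neither (J1) nor $(*)$. It says that the local Moufang sets satisfying (J2--4) correspond bijectively to the isotopy classes of pairs $(J,W)$, where $J$ is a local Jordan algebra over $\Zs$ and $W$ is a \emph{symmetric ternary $J$-module}. The root groups are isomorphic to $J\oplus W$, and the map $a\mapsto -a^{-1}$ of the Jordan case is replaced by
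\[
 a+w\;\longmapsto\; -a^{-1}-a^{-1}w-\tfrac13a^{-2}w^3 .
\]
The local Moufang set is special exactly when $W=0$. So in the theorem of De Medts and Rijcken one may delete $(*)$ and replace (J1) by the requirement that a single $\mu$-map is an involution. We do not remove (J3) or (J4); see Remark~\ref{rem:open}.

The algebraic structures that appear are not new. Up to conventions, they are the $J$-ternary algebras of Allison \cite{Al} whose $J$-valued skew form vanishes. Over $\mathbb{C}$, such triple products and their Lie algebras occur in the work of Alekseevsky and Cort\'es \cite{AC} and of Kath and Olbrich \cite{KO} on hyper-K\"ahler symmetric spaces. Obtaining root groups by exponentiation in a $5$-graded Lie algebra is the method used for Moufang sets in \cite{BDS}. For the Jordan part of our argument we rely on \cite{DR}, as stated in Theorem~\ref{th:DR}.

\paragraph*{Outline of the paper.}
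Section~\ref{sec:lms} sets up coordinates and gives general criteria for the uniqueness and the existence of a local Moufang set. In section~\ref{sec:to}, we attach a local Moufang set $\M(J,W)$ to each pair $(J,W)$.

Section~\ref{sec:from} goes in the opposite direction. We find an involution that splits the root groups, and use It\^o's theorem on products of abelian groups to show that its fixed points form a special local Moufang set. This produces $J$, and the $(-1)$-eigenspace becomes $W$. Section~\ref{sec:back} combines the two constructions.

\section{Local Moufang sets}\label{sec:lms}

\subsection{Definition and coordinates}

Groups act on the right, and $g^h=h^{-1}gh$. Maps between additive groups are written on the left.

\begin{definition}
A \emph{local Moufang set} $\M$ is a set $X$ with an equivalence relation $\sim$, whose set of classes $\overline X$ has more than two elements, and with groups $U_p$ ($p\in X$) of permutations preserving $\sim$, subject to the following axioms.
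\begin{enumerate}[leftmargin=10ex]
\item[(LM1)] The group $U_{\overline p}$ induced by $U_p$ on $\overline X$ depends only on the class $\overline p$.
\item[(LM2)] $U_p$ fixes $p$ and is sharply transitive on $X\setminus\overline p$.
\item[(LM2')] $U_{\overline p}$ is sharply transitive on $\overline X\setminus\{\overline p\}$.
\item[(LM3)] $U_p^g=U_{pg}$ for all $g$ in $G:=\langle U_q\mid q\in X\rangle$.
\end{enumerate}
The groups $U_{\overline p}$ make $\overline X$ into a Moufang set, the \emph{quotient} of $\M$.
\end{definition}

\begin{notation}
Assume that the root groups $U_p$ are abelian, and fix points $0\not\sim\infty$.
\begin{itemize}
\item Let $A:=X\setminus\overline\infty$. For $x\in A$, let $\alpha_x\in U_\infty$ map $0$ to $x$. We add in $A$ by $\alpha_{x+y}=\alpha_x\alpha_y$.
\item Let $B$ be an additive copy of $U_0$, with isomorphism $v\mapsto\gamma_v$, and put $[v]:=\infty\gamma_v$.
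\item The subgroups $A_0\le A$ and $B_0\le B$ consist of the elements acting trivially on $\overline X$. Their cosets correspond to equivalence classes. Elements outside them are called \emph{units}.
\item The bijection $\iota$ from the units of $A$ to the units of $B$ is defined by $[\iota x]=x$.
\end{itemize}
\end{notation}

\subsection{The $\mu$-maps}

For a unit $x\in A$, the only element of $U_0\alpha_xU_0$ interchanging $0$ and $\infty$ is
\begin{equation}\label{eq:mu}
 \mu_x=\gamma_{\iota(-x)}\,\alpha_x\,\gamma_{-\iota x};
\end{equation}
see \cite[Proposition~2.8]{DR}. Note that $\mu_{-x}=\mu_x^{-1}$. Conjugation by $\mu_x$ gives an isomorphism $M_x\colon B\to A$, with $[v]\mu_x=M_xv$, and an isomorphism $A\to B$, which equals $M_{-x}^{-1}$. Exchanging $0$ and $\infty$, we get for each unit $v\in B$ an element $\mu'_v\in U_\infty\gamma_vU_\infty$, inducing $M'_v\colon A\to B$. We put
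\[ \sigma x:=M_x\iota(-x). \]
An element $h\in G$ fixing $0$ and $\infty$ induces automorphisms of $A$ and $B$, which we also call $h$.

\begin{lemma}\label{lem:basic}
Let $x,y\in A$ and $v\in B$ be units.
\begin{enumerate}
\item $\iota(-\sigma y)=-\iota y$ and $M_{\sigma y}=M_y$.
\item $p\gamma_{-\iota y}=M_y\iota(p-y)-\sigma y$ for all $p\in A$ with $p\not\sim y$.
\item $M'_{\pm\iota x}=M_{\pm x}^{-1}$, and $M'_{\iota x-\iota y}=M_{-y}^{-1}M_{x-y}M_x^{-1}$ if $x\not\sim y$.
\item $M_{M_yv}=M_yM'_vM_{-y}$.
\item If $h\in G$ fixes $0$ and $\infty$, then $\iota(hx)=h\iota x$ and $M_{hx}=hM_xh^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:mu}, we have $\gamma_{-\iota y}=\alpha_{-y}\mu_y\alpha_{-\sigma y}$. Hence $\mu'_{-\iota y}=\mu_y$ and $\mu'_{\iota y}=\mu_y^{-1}$. Applying this expression for $\gamma_{-\iota y}$ to $p$ gives (ii), and applying it to $\infty$ gives $\iota(-\sigma y)=-\iota y$. Then $\mu_{\sigma y}=\mu'_{\iota(-\sigma y)}=\mu_y$, proving (i). If $x\not\sim y$, then $\alpha_{x-y}\in U_0\mu_{x-y}U_0$, so
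\[ \gamma_{\iota x-\iota y}=\alpha_{\sigma x}\mu_x^{-1}\alpha_{x-y}\mu_y\alpha_{-\sigma y}\in U_\infty\,\mu_x^{-1}\mu_{x-y}\mu_y\,U_\infty . \]
Thus $\mu'_{\iota x-\iota y}=\mu_x^{-1}\mu_{x-y}\mu_y$, and (iii) follows. Finally, uniqueness of the $\mu$-maps gives $(\mu'_v)^{\mu_y}=\mu_{M_yv}$ and $\mu_x^h=\mu_{hx}$, which yield (iv) and (v).
\end{proof}

In our notation, the conditions of \cite{DR} are the following.
\begin{enumerate}[leftmargin=8ex]
\item[(J1)] $\M$ is \emph{special}: $\iota(-x)=-\iota x$ for all units $x$.
\item[(J2)] The root groups are abelian.
\item[(J3)] If $x$ is a unit, then so are $2x$ and $3x$.
\item[(J4)] There is a biadditive map $Q\colon A\times A\to\Hom(B,A)$ with $M_{x+y}=M_x+M_y+Q(x,y)$ whenever $x$, $y$ and $x+y$ are units.
\end{enumerate}
In \cite{DR}, condition (J4) is also imposed on $M'$. This is equivalent by Lemma~\ref{lem:basic}(iv).

\begin{lemma}\label{lem:gen}
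Under \textnormal{(J2--3)}, the group $A$ is generated by the complement of any three cosets of $A_0$, and likewise for $B$.
\end{lemma}
\begin{proof}
The non-trivial group $A/A_0$ is infinite or has order prime to $6$. So each of its proper subgroups misses at least four elements.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proposition}\label{pr:unique}
A local Moufang set satisfying \textnormal{(J2--3)} is determined up to isomorphism by the groups $A_0\le A$ and $B_0\le B$ and the map $\iota$.
\end{proposition}
\begin{proof}
We recover $(X,\sim)$ by gluing $A$ and $B$ along $\iota$. We know the action of $U_\infty$ outside $\overline\infty$ and that of $U_0$ outside $\overline0$. Lemma~\ref{lem:basic}(i) determines $\sigma$. Part (ii), with $p$ a unit, then determines $M_y\iota d$ for all units $d\not\sim-y$. By Lemma~\ref{lem:gen} this determines all $M_y$, and hence the permutations $\mu_y$.

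Let $p\sim\infty$ and let $x$ be a unit. In $p\alpha_x=p\gamma_{-\iota(-x)}\mu_x\gamma_{\iota x}$, both elements of $U_0$ are applied to points outside $\overline0$, so $p\alpha_x$ is determined. We therefore know $U_\infty$ and $U_0=U_\infty^{\mu_x}$ as permutation groups, and (LM3) gives the other root groups.
\end{proof}

\begin{proposition}\label{pr:exist}
Let $\Gamma=\langle U^+,U^-\rangle$ be a group acting on a Moufang set $Y$, such that $U^+$ and $U^-$ induce the root groups of two distinct points $\overline\infty$ and $\overline0$. Call an element of $U^\pm$ a unit if it acts non-trivially on $Y$. Suppose that for each unit $x\in U^+$ we are given $m_x\in U^-xU^-$ interchanging $U^+$ and $U^-$ by conjugation. Let $H$ be generated by all products $m_x^{\pm1}m_{x'}^{\pm1}$, put $S:=HU^+$, and suppose that $U^-\cap S=1$.

Then the set $X$ of right cosets of $S$, with $U_{Sg}:=(U^+)^g$, is a local Moufang set with quotient $Y$. Its $\mu$-maps are induced by the $m_x$.
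\end{proposition}
\begin{proof}
Each $m_x$ interchanges $\overline0$ and $\overline\infty$. So $Sg\mapsto\overline\infty g$ is a well-defined surjection $X\to Y$, and we take its fibers as equivalence classes. Put $\infty:=S$ and $0:=Sm_x$. These points do not depend on $x$, are interchanged by each $m_x$, and are fixed by $U^+$ and $U^-$, respectively.

The set $X':=0U^+\cup\infty U^-$ is stable under each $m_x$. Write a unit $x\in U^+$ as $ym_xy'$ with $y,y'\in U^-$. Then $0x=\infty y'$. So the points of $X'$ not lying over $\overline0$ form $\infty U^-$. Applying $m_x$, we see that those not lying over $\overline\infty$ form $0U^+$.

Let $p\in X'$ lie over $\overline\infty$. Then $py\in\infty U^-$, so $pym_x\in X'$. This point does not lie over $\overline0$, because $pym_xy'=px$ lies over $\overline\infty$. Hence $pym_x$ and $px$ belong to $\infty U^-$. As the units generate $U^+$, the set $X'$ is stable under $\Gamma$, and $X'=X$. Together with $U^-\cap S=1$, this gives (LM2). The other axioms hold by construction.
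\end{proof}

\section{From ternary modules to local Moufang sets}\label{sec:to}

\subsection{Preliminaries on Jordan algebras and ternary modules}

Our Jordan algebras are unital and defined over $\Zs$. We write $P_a$ for the quadratic operators and $P(a,b):=P_{a+b}-P_a-P_b$, so that $P(a,b)a^{-1}=2b$ for invertible $a$. A Jordan algebra or pair is \emph{local} if its non-invertible elements form a proper ideal. Choosing an invertible element identifies a local Jordan pair with $(J,J)$ for a local Jordan algebra $J$ \cite[\S1]{Lo}. We use two results of De Medts and Rijcken.

\begin{theorem}[{\cite[Propositions 4.8, 4.14, 4.17 and Theorems 4.18, 5.12]{DR}}]\label{th:DR}\leavevmode
\begin{enumerate}
\item For each local Jordan algebra $J$ there is a local Moufang set $\M(J)$ with $A=B=J$, whose units are the invertible elements, and with $\iota a=-a^{-1}$ and $M_a=P_a$.
\item Suppose that $\M$ satisfies \textnormal{(J1--4)}. Choose a unit $e$ and identify $B$ with $A$ through $M_e$. Then $A$ is a local Jordan algebra with identity $e$, its invertible elements are the units, and $P_a=M_a$ for all units $a$.
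\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{symmetric ternary $J$-module} is a $\Zs$-module $W$ with an additive map $L\colon J\to\End(W)$ and a totally symmetric triadditive product $\{u,v,w\}=D_{u,v}w$ with values in $W$, such that
\begin{enumerate}[leftmargin=8ex]
\item[(T1)] $L_1=1$ and $L_{P_ab}=L_aL_bL_a$;
\item[(T2)] each $L_a$ commutes with each $D_{u,v}$;
\item[(T3)] each $D_{u,v}$ is a derivation of the triple product.
\end{enumerate}
We put $Q_w:=\frac12D_{w,w}$ and $w^3:=Q_ww$.
\end{definition}

By (T1), we have $L_{a^{-1}}=L_a^{-1}$ for invertible $a$. By (T2) and symmetry, $D_{L_au,v}=L_aD_{u,v}$.

\begin{lemma}\label{lem:nil}
For all $w\in W$, we have $D_{w,w^3}=0$ and $Q_w^2=0$.
\end{lemma}
\begin{proof}
By (T3), $0=[Q_w,D_{w,w}]=2D_{w,w^3}$. Hence, for $u\in W$,
\[ 0=2D_{w,w^3}u=D_{w,u}\{w,w,w\}=3\{w,w,D_{w,u}w\}=12\,Q_w^2u .\qedhere \]
\end{proof}

\begin{examples}\label{ex:mod}\leavevmode
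\begin{enumerate}[label=(\arabic*)]
\item Any $L$ satisfying (T1) can be combined with the zero product.
\item Let $J$ be a commutative local ring containing $\frac16$, and let $E,F$ be $J$-modules. Every symmetric $J$-trilinear map $E^3\to F$, extended by zero, makes $E\oplus F$ a symmetric ternary $J$-module.
\item A quartic tensor on a complex symplectic vector space $W$ defines a symmetric triple product. Then (T3) is the invariance condition that describes complex hyper-K\"ahler symmetric spaces \cite{AC}. The $D_{u,v}$ span the holonomy algebra, which need not be abelian \cite{KO}.
\end{enumerate}
\end{examples}

\subsection{A graded Lie algebra}

Let $J$ be a local Jordan algebra and $W$ a symmetric ternary $J$-module. By (T3), the $D_{u,v}$ span a Lie algebra $\mathfrak d$. Take two copies $W^\pm$ of $W$, and put $\mathfrak r:=W^-\oplus\mathfrak d\oplus W^+$ with
\[ [u^+,v^+]=[u^-,v^-]=0,\qquad [u^+,v^-]=-D_{u,v},\qquad [D,w^\pm]=(Dw)^\pm . \]
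The Jacobi identity amounts to the symmetry of the product and (T3). For $a\in J$, define
\[ a^+\colon w^-\mapsto(L_aw)^+,\qquad a^-\colon w^+\mapsto-(L_aw)^-, \]
both zero on the other summands. By (T2), these are derivations of $\mathfrak r$. By (T1), they satisfy $[a^\pm,[a^\pm,b^\mp]]=2(P_ab)^\pm$. So the elements $a^+$, $b^-$ and $[a^+,b^-]$ span a Lie algebra $\mathfrak k$.

The Lie algebra $\g:=\mathfrak k\ltimes\mathfrak r$ is graded in degrees $-2,\dots,2$, with $\g_{\pm1}=W^\pm$ and $\g_{\pm2}=\{a^\pm\mid a\in J\}$. The element $\eta:=-[a^+,(a^{-1})^-]$ is the same for all invertible $a$, and $\g_i$ is the $i$-eigenspace of $\ad\eta$. Directly from the brackets, we get
\begin{equation}\label{eq:exp}
\begin{aligned}
 e^{\ad a^+}&\colon& \eta&\mapsto\eta-2a^+,& v^-&\mapsto v^-+(L_av)^+,\\
 &&&& b^-&\mapsto b^-+[a^+,b^-]+(P_ab)^+;\\
 e^{\ad w^+}&\colon& \eta&\mapsto\eta-w^+,& v^-&\mapsto v^--D_{w,v}+(Q_wv)^+,\\
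 &&&& b^-&\mapsto b^-+(L_bw)^--L_bQ_w+\tfrac13(L_bw^3)^+ .
\end{aligned}
\end{equation}

\begin{lemma}
The maps $E^\pm\colon a+w\mapsto e^{\ad a^\pm}e^{\ad w^\pm}$ are homomorphisms $J\oplus W\to\Aut(\g)$.
\end{lemma}
\begin{proof}
We treat $E^+$; the other case is the same. The derivations $\ad a^+$ and $\ad w^+$ commute, and any product of four of them vanishes. So $E^+$ is well defined and is a homomorphism into the group of linear bijections of $\g$.

Let $\delta$ be one of these derivations. As $4!$ is invertible, the Leibniz rule shows that $e^\delta$ is an automorphism provided that $[\delta^3\g,\delta^2\g]=0$. For $\delta=\ad a^+$ we have $\delta^3=0$. For $\delta=\ad w^+$ we have $\delta^3\g\subseteq(L_Jw^3)^+$ and $\delta^2\g\subseteq L_JQ_w+W^+$, and these commute since $Q_w^2=0$.
\end{proof}

\subsection{The local Moufang set $\M(J,W)$}

\begin{theorem}\label{th:exist}
There is a local Moufang set $\M(J,W)$ with $A=B=J\oplus W$, whose units are the elements $a+w$ with $a$ invertible, and for which
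\begin{align}
 \iota(a+w)&=-a^{-1}-L_a^{-1}w-\tfrac13L_a^{-2}w^3,\label{eq:iota}\\
 M_{a+w}&=P_a\oplus(L_a+Q_w).\label{eq:M}
\end{align}
It satisfies \textnormal{(J2--4)} and has the same quotient as $\M(J)$.
\end{theorem}
\begin{proof}
Let $G_J$ be the group generated by the root groups of $\M(J)$, with root elements $\alpha^J_a$ and $\gamma^J_a$. Let $\Aut(\g)$ act on the right. For $x=a+w$, define elements of $G_J\times\Aut(\g)$ by
\[ \alpha_x:=(\alpha^J_a,E^+(x)),\qquad\gamma_x:=(\gamma^J_a,E^-(x)). \]
We have $\eta\alpha_x=\eta-2a^+-w^+$ and $\eta\gamma_x=\eta+2a^-+w^-$. So these elements form groups $U^+$ and $U^-$ isomorphic to $J\oplus W$. They act on the quotient $Y$ of $\M(J)$. For $a$ invertible, define $\iota x$ and $M_x$ by \eqref{eq:iota} and \eqref{eq:M}, and put $m_x:=\gamma_{\iota(-x)}\alpha_x\gamma_{-\iota x}$. We check the hypotheses of Proposition~\ref{pr:exist}.

We first show that $\eta m_x=-\eta$. Put $b:=a^{-1}$. Then $\iota(-x)=b+v$ with $v=-L_bw+\frac13L_b^2w^3$. By Lemma~\ref{lem:nil},
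\[ D_{w,v}=-2L_bQ_w,\qquad Q_wv=-L_bw^3,\qquad L_av=-w+\tfrac13L_bw^3 . \]
By \eqref{eq:exp}, the map $e^{\ad a^+}$ sends $\eta\gamma_{\iota(-x)}=\eta+2b^-+v^-$ to $-\eta+2b^-+v^-+(L_av)^+$. The map $e^{\ad w^+}$ sends this to
\[ -\eta+2b^-+(2L_bw+v)^--(2L_bQ_w+D_{w,v})+\bigl(w+\tfrac23L_bw^3+Q_wv+L_av\bigr)^+ . \]
The last two terms vanish, and what remains is $-\eta\gamma_{\iota x}$. So $\eta m_x=-\eta$.

Consequently $m_x$ maps $\g_{-i}$ to $\g_i$. Let $\xi\in\g_{-i}$ with $i>0$. Then $\xi\alpha_x=(\xi m_x)\gamma_{\iota x}$, so $\xi m_x$ is the component of degree $i$ of $\xi\alpha_x$. By \eqref{eq:exp}, $m_x$ therefore maps $c^-$ to $(P_ac)^+$ and $u^-$ to $(L_au+Q_wu)^+$, for $c\in J$ and $u\in W$. The first component of $m_x$ is the $\mu$-map of $a$ in $\M(J)$. Hence $\gamma_y^{m_x}=\alpha_{M_xy}$ for all $y$. Since $M_x$ is bijective by Lemma~\ref{lem:nil} and $m_x^{-1}=m_{-x}$, the element $m_x$ interchanges $U^+$ and $U^-$.

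Finally, suppose that $\gamma_{c+u}\in HU^+$. Its first component fixes $\infty$, so $c=0$. Since $H$ fixes $\eta$, we get $\eta+u^-\in\eta+\g_1+\g_2$, so $u=0$.

Proposition~\ref{pr:exist} now gives a local Moufang set whose $\mu$-maps are the $m_x$, so that \eqref{eq:iota} and \eqref{eq:M} hold in it. Conditions (J2--3) are clear, and (J4) follows from \eqref{eq:M}.
\end{proof}

\section{From local Moufang sets to ternary modules}\label{sec:from}

Throughout this section, $\M$ is a local Moufang set satisfying (J2--4).

\subsection{Decomposing the root groups}

\begin{lemma}
The groups $A$ and $B$ are $\Zs$-modules. Put $Q_x:=\frac12Q(x,x)$. Then there is an additive map $L\colon A\to\Hom(B,A)$ with $M_x=Q_x+L_x$ for all units $x$.
\end{lemma}
\begin{proof}
For a unit $x$, the maps $M_{3x}=3(M_x+Q(x,x))$ and $M_{4x}=2(M_{2x}+2Q(x,x))$ are bijective. As $A\cong B$, the first claim follows. By Lemma~\ref{lem:gen}, $Q(\cdot,\cdot)$ is symmetric. So $L_x:=M_x-Q_x$ satisfies $L_{x+y}=L_x+L_y$ whenever $x$, $y$ and $x+y$ are units.

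Let $n\in A_0$ and let $e,f$ be units. If $e+f$ is a unit, then $L_{n+e}+L_f=L_e+L_{n+f}$. Otherwise we can compare both $e$ and $f$ with $2e$. So $L_n:=L_{n+e}-L_e$ does not depend on $e$. Now $L_{x+y}=L_x+L_y$ whenever $x+y$ is a unit. If $x+y\in A_0$, choose a unit $e$ with $y+e$ a unit; then $L_{x+y}+L_e=L_x+L_{y+e}=L_x+L_y+L_e$.
\end{proof}

By Lemma~\ref{lem:gen}, additive and quadratic maps into $\Zs$-modules are determined by their values on units. Lemma~\ref{lem:basic}(iv) gives a similar decomposition $M'_v=Q'_v+L'_v$, with
\begin{equation}\label{eq:fund}
 L_{M_yv}=M_yL'_vM_{-y},\qquad Q_{M_yv}=M_yQ'_vM_{-y}
\end{equation}
for all units $y$ and all $v\in B$. We will separate homogeneous components as follows: if $\sum_{i=1}^4t^ic_i=0$ for $t=\pm1,\pm2$ in a $\Zs$-module, then all $c_i$ vanish.

\begin{lemma}\label{lem:id}
Let $x,y\in A$ be units and let $v\in B$.
\begin{enumerate}
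\item $Q(x,y)=M_{-y}Q'(\iota x,\iota y)M_x$ if $x\not\sim y$.
\item $L_{L_yv}=0$ and $Q_yL'_vQ_y=0$.
\item $L_yv\in A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding both sides of the last identity of Lemma~\ref{lem:basic}(iii) gives
\[ M_x^{-1}+M_{-y}^{-1}-Q'(\iota x,\iota y)=M_{-y}^{-1}\bigl(M_x+M_{-y}-Q(x,y)\bigr)M_x^{-1}, \]
which is (i). The components of degrees $1$ and $4$ in $y$ of the first identity in \eqref{eq:fund} give (ii). The component of degree $2$ of the second is $Q_{L_yv}=-L_yQ'_vL_y$. If $u:=L_yv$ were a unit, then $M_u=Q_u$ would be bijective, so $L_y$ would be surjective. Then $L=0$ by (ii), so $u=0$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:torus}
There are decompositions $A=J^+\oplus W^+$ and $B=J^-\oplus W^-$, with $W^+\subseteq A_0$, $W^-\subseteq B_0$ and $L_w=0$ for $w\in W^+$, and there are $\lambda,z\in G$ fixing $0$ and $\infty$, such that
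\[ \lambda=4^{\pm1}\text{ on }J^\pm,\qquad\lambda=2^{\pm1}\text{ on }W^\pm,\qquad z=1\text{ on }J^\pm,\qquad z=-1\text{ on }W^\pm . \]
\end{proposition}
\begin{proof}
Fix a unit $x$ and put $\pi:=Q_xM_x^{-1}\in\End(A)$. If $t$ is an integer invertible in $\Zs$, then $M_{tx}=f_tM_x$ with $f_t:=t^2\pi+t(1-\pi)$. We have $2L'_{\iota x}=M_x^{-1}-M_{-x}^{-1}$. So $Q_xL'_{\iota x}Q_x=0$ becomes $\pi(1-f_{-1}^{-1})\pi=0$, that is, $\pi^2(\pi-1)=0$.

Hence $A$ is the direct sum of $J^+:=\ker(\pi-1)$ and $W^+:=\ker\pi^2$. The map $1-\pi=L_xM_x^{-1}$ is bijective on $W^+$, so $W^+\subseteq L_xB$. By Lemma~\ref{lem:id}, $W^+$ lies in $A_0$ and in the kernel of $L$. Put $J^-:=M_x^{-1}J^+$ and $W^-:=M_x^{-1}W^+$, and transport $\pi$ to $B$ through $M_x$.

The element $h_t:=\mu_x^{-1}\mu_{tx}$ acts as $f_t$ on $A$ and as $f_{-t}^{-1}f_{-1}$ on $B$. So it acts as $t^{\pm2}$ on $J^\pm$ and as $t^{\pm1}(1+(t-1)\pi)$ on $W^\pm$. Therefore $k:=h_4h_2^{-2}$ acts trivially on $J^\pm$ and as $1+\pi$ on $W^\pm$. Take $\lambda:=h_2k^{-1}$ and $z:=h_{-1}k^2$.
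\end{proof}

\begin{proposition}\label{pr:blocks}
Let $a\in J^+$ and $w\in W^+$. With respect to these decompositions, $Q_a$ lies in the block $\Hom(J^-,J^+)$, both $L_a$ and $Q_w$ lie in the block $\Hom(W^-,W^+)$, and $Q(a,w)=0$.
\end{proposition}
\begin{proof}
Conjugation by $\lambda$ acts as $16$ on $\Hom(J^-,J^+)$, as $4$ on $\Hom(W^-,W^+)$, and as $8$ on the other two blocks. The differences of these numbers are invertible. By Lemma~\ref{lem:basic}(v), conjugation by $\lambda$ multiplies $Q_a$, $L_a$, $Q_w$ and $Q(a,w)$ by $16$, $4$, $4$ and $8$. This proves the first two claims and shows that $Q(a,w)$ is off-diagonal.

For the last claim we may assume that $a$ is a unit. As $z$ commutes with $\iota$, we have $\iota a\in J^-$, so $\iota(4a)=\iota(\lambda a)=\frac14\iota a$. Let $y$ be a unit not equivalent to $a$ or $4a$, and put $T:=Q'(\iota a,\iota y)$. Lemma~\ref{lem:id}(i), for $x=a$ and for $x=4a$, gives
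\[ Q(a,y)=M_{-y}T(Q_a+L_a),\qquad 4Q(a,y)=M_{-y}T(4Q_a+L_a). \]
So $Q(a,y)=M_{-y}TQ_a$, which vanishes on $W^-$. Interchanging the two arguments in Lemma~\ref{lem:id}(i) gives in the same way $Q(a,y)=Q_aTM_y$, which has image in $J^+$. These $y$ generate $A$. So $Q(a,w)$ also lies in $\Hom(J^-,J^+)$, and it is zero.
\end{proof}

\subsection{The fixed points of $z$ give a Jordan algebra}

We use It\^o's theorem \cite{It}: a group that is the product of two abelian subgroups is metabelian.

\begin{proposition}\label{pr:special}
If $L=0$, then $\M$ is special.
\end{proposition}
\begin{proof}
Let $N^+:=\{n\in A\mid Q(n,A)=0\}$ and $N^-:=\{m\in B\mid Q'(m,B)=0\}$. These contain no units, and $M_xN^-=N^+$ for each unit $x$ by \eqref{eq:fund}. For $n\in N^+$ we have $M_{\pm(x+n)}=M_{\pm x}$, so $\mu_{x+n}=\mu_x$. By Lemma~\ref{lem:id}(i),
\[ Q'(\iota x,\iota y)=M_y^{-1}Q(x,y)M_x^{-1}\qquad(y\text{ a unit},\ y\not\sim x). \]
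The right side is odd in $x$, and is unchanged when $x$ is replaced by $x+n$. By Lemma~\ref{lem:gen},
\begin{equation}\label{eq:N}
 \iota x+\iota(-x)\in N^-,\qquad\iota(x+n)-\iota x\in N^- .
\end{equation}
It therefore suffices to show that $N^-=0$.

Let $R:=\{\alpha_n\gamma_m\mid n\in N^+,\ m\in N^-\}$. Using \eqref{eq:mu} for both factors of $\alpha_n=\alpha_x^{-1}\alpha_{x+n}$, we get
\[ \gamma_{\iota x}\alpha_n\gamma_{-\iota x}=\alpha_{M_xm}\,\gamma_{\iota(x+n)-\iota x},\qquad m:=\iota(-x)-\iota(-x-n). \]
This lies in $R$ by \eqref{eq:N}. So $U_0$ normalizes the set $R$. In particular its two abelian factors permute, and $R$ is a group. The map $\mu_x$ interchanges the factors, so $R$ is normal in $G=\langle U_0,\mu_x\rangle$.

Write $Z:=R/[R,R]$ additively, as $Z^++Z^-$ with $Z^\pm$ the image of $N^\pm$. For $t=2,3$, the element $h_t=\mu_x^{-1}\mu_{tx}$ acts as $t^2$ on $A$ and as $t^{-2}$ on $B$. So multiplication by $6$ is bijective on $Z^\pm$ and on $Z/Z^\pm$, and hence on $Z$.

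The group $U_0$ centralizes $Z^-$. On $Z/Z^-$ the element $h_2$ is a scalar, so $\gamma_v$ and $\gamma_v^{h_2}=\gamma_{v/4}$ act there in the same way. As $\frac34B=B$, the group $U_0$ acts trivially on $Z/Z^-$. Thus $f(\xi,v):=\xi^{\gamma_v}-\xi$ is a biadditive map $Z^+\times B\to Z^-$. Applying $h_2$ gives
\[ \tfrac14f(\xi,v)=f(4\xi,\tfrac14v)=f(\xi,v), \]
so $f=0$. Hence $U_0$ centralizes $Z$, and so does its normal closure $G$. Since $h_2$ acts as $4^{\pm1}$ on $Z^\pm$, we get $Z=0$. So $R$ is perfect. It is metabelian by It\^o's theorem, and therefore trivial.
\end{proof}

We return to the general case. Choose a unit $e\in J^+$ and identify $B$ with $A$ through $M_e$. By Proposition~\ref{pr:blocks}, this identifies $J^-$ with $J^+=:J$ and $W^-$ with $W^+=:W$. We write $1$ for $e$ and $P_a$ for the restriction of $Q_a$ to $J$, and we regard $L_a$ and $Q_w$ as endomorphisms of $W$. Then \eqref{eq:M} holds and $L_1=1$.

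\begin{proposition}\label{pr:J}
With the operators $P_a$, the module $J$ is a local Jordan algebra whose invertible elements are its units. For each unit $a\in J$, we have $\sigma a=a$ and $\iota a=-a^{-1}$.
\end{proposition}
\begin{proof}
Let $X_0$ be the set of fixed points of $z$. It contains $\infty$ and $J$, so it meets every equivalence class. If $p,q,r\in X_0$ with $q,r\not\sim p$, then the unique element of $U_p$ mapping $q$ to $r$ commutes with $z$. So the centralizer $C_{U_p}(z)$ is sharply transitive on $X_0\setminus\overline p$, and it induces all of $U_{\overline p}$. These centralizers thus make $X_0$ a local Moufang set.

Its groups $A$ and $B$ are $J^+$ and $J^-$, its map $\iota$ is the restriction of ours, and its maps $M_a$ are the $P_a$. So it satisfies (J2--4), and it is special by Proposition~\ref{pr:special}. Theorem~\ref{th:DR}(ii) gives the first claim. By Lemma~\ref{lem:basic}(i) we get $\sigma a=a$, that is, $P_a\iota(-a)=a$. Hence $\iota a=-a^{-1}$.
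\end{proof}

\subsection{The complement is a symmetric ternary module}

\begin{lemma}\label{lem:T}
For all $a,b\in J$ and $u,w\in W$,
\[ L_{P_ab}=L_aL_bL_a,\qquad L_aQ_w=Q_wL_a,\qquad [Q_w,Q_u]=Q(u,Q_wu). \]
\end{lemma}
\begin{proof}
Since $M_1=1$ and $M_{-1}=z$, Lemma~\ref{lem:basic}(iv) gives $M'_v=M_vz$. For units $y=a+w$ and $v=b+u$, the same identity restricted to $W$ then reads
\[ L_{P_ab}+Q_{L_au+Q_wu}=(L_a+Q_w)(L_b+Q_u)(L_a-Q_w). \]
Setting $u=w=0$ gives the first identity for units. The terms of degree $2$ in $w$ give the second for units when $u=0$ and $b=1$, and they give the third when $a=b=1$. The first two identities are additive or quadratic in $a$ and $b$, so they extend to all of $J$.
\end{proof}

\begin{lemma}\label{lem:iota}
Formula \eqref{eq:iota} holds, and $\sigma(a+w)=a-w-\frac23L_a^{-1}w^3$ for all units $a+w$.
\end{lemma}
\begin{proof}
Let $x=a+w$ and $b:=a^{-1}$, so $L_b=L_a^{-1}$. Let $c$ be the $J$-component of $\iota x$. From $M'_{\iota x}=M_x^{-1}$ we get $P_c=P_b$, so $P(c-b,c+b)=0$. As $x\sim a$, the element $c+b$ is not a unit, so $c-b$ is one. Evaluating at $(c-b)^{-1}$ gives $2(c+b)=0$. Thus $c=-b$.

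By Lemma~\ref{lem:basic}(ii), $w\gamma_b=M_a\iota(w-a)-a$, and the $J$-component of this is $P_ab-a=0$. Since the units generate $J$, the maps $\theta_d\colon w\mapsto w\gamma_d$, for $d\in J$, define an action of the additive group $J$ on the set $W$. They commute with $z$, so they are odd. The same formula, for $a$ and for $-a$, gives
\begin{equation}\label{eq:theta}
 \iota(-a+w)=b+L_b\theta_b(w),\qquad\iota(a+w)=-b-L_b\theta_{-b}(w).
\end{equation}
Hence $\sigma x=M_x\iota(-x)=a-w'$ with $w'=(1+L_bQ_w)\theta_b(w)$.

We now apply Lemma~\ref{lem:basic}(i). By \eqref{eq:theta}, the identity $\iota(-\sigma x)=-\iota x$ says that $\theta_b(w')=\theta_{-b}(w)$. So $w'=\theta_{-2b}(w)$. The identity $M_{\sigma x}=M_x$ says that $Q_{w'}=Q_w$. As $a$ and $w$ are arbitrary, $Q$ is constant on the orbits of $\theta$. With $u:=\theta_b(w)$, the two expressions for $w'$ therefore give
\[ \theta_{-3b}(u)=u+L_bu^3 . \]
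Here $u\in W$ and the unit $b$ are arbitrary. So $\theta_{-d}(u)=u+\frac13L_du^3$ for all units $d$, and both formulas follow.
\end{proof}

\begin{theorem}\label{th:module}
With $\{u,v,w\}:=Q(u,v)w$, the module $W$ is a symmetric ternary $J$-module.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:T} and its polarizations give (T1--3). It remains to prove total symmetry. Let $u,w\in W$, and put $s:=u+w$, $x:=2+s$ and $y:=1+w$. Let $\zeta$ be the unit with $\iota\zeta=\iota x-\iota y$. By \eqref{eq:iota}, we have $\zeta=-2+r$ for some $r\in W$. Lemma~\ref{lem:basic}(i,ii) gives
\[ \zeta=M_y\iota(x-y)-\sigma y,\qquad-\sigma\zeta=M_x\iota(y-x)-\sigma x . \]
By Lemma~\ref{lem:iota}, the $W$-components of the equations for $\iota\zeta$, $\zeta$ and $-\sigma\zeta$ are
\begin{align*}
 \tfrac12r-\tfrac1{12}r^3&=-\tfrac12s-\tfrac1{12}s^3+w+\tfrac13w^3,\\
 r&=-(1+Q_w)(u+\tfrac13u^3)+w+\tfrac23w^3,\\
 r-\tfrac13r^3&=-(2+Q_s)(u-\tfrac13u^3)+s+\tfrac13s^3 .
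\end{align*}
Twelve times the first equation, minus three times each of the others, is
\[ 0=-2s^3+2w^3-u^3+3(Q_s+Q_w)u-(Q_s-Q_w)u^3 . \]
The terms of degree $2$ in $w$ give $Q(w,u)w=2Q_wu$. Polarizing, we get $Q(v,u)w+Q(w,u)v=2Q(v,w)u$. So $3Q(v,w)u$ equals the totally symmetric expression $Q(v,u)w+Q(w,u)v+Q(v,w)u$.
\end{proof}

\section{Comparing the two constructions}\label{sec:back}

Let $W$ be a symmetric ternary $J$-module and let $e\in J$ be invertible. The \emph{$e$-isotope} of $(J,W)$ has the same underlying modules, identity $e$, and operators $P_aP_e^{-1}$, $L_aL_e^{-1}$ and $Q_wL_e^{-1}$. It is the pair that section~\ref{sec:from} produces from $\M(J,W)$, if we take $x=1$ in Proposition~\ref{pr:torus} and then choose the unit $e$.

\begin{theorem}\label{th:main}
A local Moufang set satisfies \textnormal{(J2--4)} if and only if it is isomorphic to $\M(J,W)$ for a local Jordan algebra $J$ over $\Zs$ and a symmetric ternary $J$-module $W$. Moreover, $\M(J,W)\cong\M(\tilde J,\tilde W)$ if and only if $(\tilde J,\tilde W)$ is isomorphic to an isotope of $(J,W)$.
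\end{theorem}
\begin{proof}
Each $\M(J,W)$ satisfies (J2--4) by Theorem~\ref{th:exist}. Conversely, let $\M$ satisfy (J2--4). Proposition~\ref{pr:J} and Theorem~\ref{th:module} give a pair $(J,W)$. By Lemma~\ref{lem:iota}, $\M$ and $\M(J,W)$ have the same groups $A$ and $B$, the same units and the same map $\iota$. So they are isomorphic by Proposition~\ref{pr:unique}. Applied to $\M(J,W)$ itself, this argument shows that isotopes give isomorphic local Moufang sets.

Now take an isomorphism $\M(J,W)\to\M(\tilde J,\tilde W)$. As $G$ is transitive on pairs of non-equivalent points, we may assume that it preserves $0$ and $\infty$. It induces isomorphisms $f\colon A\to\tilde A$ and $g\colon B\to\tilde B$ with $\tilde M_{fx}\,g=fM_x$. For any unit $x$, the map $M_x-M_{-x}$ has kernel $J\subseteq B$ and image $W\subseteq A$, and $M_x$ respects the decompositions. Hence $f$ and $g$ respect them too. Put $e:=f^{-1}(1)\in J$. Then $g=fM_e$, so $\tilde M_{fx}=fM_xM_e^{-1}f^{-1}$. By \eqref{eq:M}, $f$ is an isomorphism from the $e$-isotope of $(J,W)$ to $(\tilde J,\tilde W)$.
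\end{proof}

\begin{corollary}
For a local Moufang set $\M$ satisfying \textnormal{(J2--4)}, the following are equivalent:
\begin{enumerate}
\item $\M\cong\M(J)$ for a local Jordan algebra $J$;
\item $\M$ is special;
\item some $\mu$-map is an involution.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\M=\M(J,W)$. By Theorem~\ref{th:DR}(i), condition (i) implies (ii) and (iii). If $W=0$, then (i) holds by Proposition~\ref{pr:unique}. For a unit $x=a+w$, we have $\iota x+\iota(-x)=-2L_a^{-1}w$. Also $\mu_x^2$ acts on $W\subseteq A$ as
\[ M_xM_{-x}^{-1}=-1-2L_a^{-1}Q_w , \]
and $(L_a^{-1}Q_w)^2=0$. So each of (ii) and (iii) forces $W=0$.
\end{proof}

\begin{examples}
Let $k$ be a field of characteristic different from $2$ and $3$.
\begin{enumerate}[label=(\arabic*)]
\item Let $J=W=k$, with the zero product. Then $\M(J,W)$ is the set of lines of the affine plane over $k$, with parallelism as equivalence. The root groups of the coordinate axes consist of the maps $(s,t)\mapsto(s+at+w,t)$ and $(s,t)\mapsto(s,t-bs+v)$. The quotient is the projective line over $k$, which is proper, but $\M(J,W)$ is not special. So Segev's theorem does not extend to local Moufang sets.
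\item Let $J=k$ and $W=k\oplus k$, with a non-zero product as in Examples~\ref{ex:mod}(2). If $Q_w\ne0$, then $\mu_{1+w}^4\ne1$. In characteristic $0$, this $\mu$-map has infinite order.
\end{enumerate}
\end{examples}

\begin{remark}\label{rem:open}
We divide by $2$ and $3$ throughout, already in \eqref{eq:iota}, and we have no classification without (J3). Condition (J4) cannot simply be deleted from Theorem~\ref{th:main}: the sharply $2$-transitive Moufang set on eight points satisfies (J2--3), but its maps $M_x$ do not depend on $x$. We have not been able to decide whether (J4) follows from (J2--3) when the quotient is proper. For ordinary Moufang sets, this question is the abelian root groups conjecture in characteristic different from $2$ and $3$, discussed in \cite{Gr}.
\end{remark}

\end{document}
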